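\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RK}{\mathrm{RK}}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EG}{\mathcal E(G)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}

\title[A good cover and the Künneth formula]{A good cover and the Künneth formula for crossed products by ample groupoids}
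\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bönicke and Dell'Aiera that the topological $\K$-theory of an ample groupoid $G$ with coefficients in $A$ satisfies a Künneth formula as soon as the crossed products of $A$ by the compact open subgroupoids do. We compute topological $\K$-theory on the space of non-zero positive functions on the range fibres of $G$. Gaps in the values of a function define an open cover of this space whose finite intersections retract linearly onto étale $G$-spaces. The theorem then follows from the Mayer--Vietoris sequence and the Green--Julg theorem. The proof uses no simplicial complexes, induced algebras or Going-Down functors, and it does not need $A$ to be exact.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Künneth formula} for a $\mathrm C^*$-algebra $C$ is the assertion that, for every $\mathrm C^*$-algebra $B$, the external product $\alpha$ is part of a natural exact sequence
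\begin{equation}\label{eq:Kunneth}
0\to\K_*(C)\otimes\K_*(B)\xrightarrow{\alpha}\K_*(C\otimes B)\to\Tor(\K_*(C),\K_*(B))\to0 .
\end{equation}
The tensor product of $\mathrm C^*$-algebras is always the minimal one. Schochet \cite{Sch} proved the formula for the bootstrap class, which contains the separable type I algebras. For separable $C$ it is equivalent to bijectivity of $\alpha$ for all separable $B$ with $\K_*(B)$ free abelian \cite[Proposition~4.2]{CEO}. The class of these $C$ is denoted by $\mathcal N$.

Chabert, Echterhoff and Oyono-Oyono \cite{CEO} approached the case of a crossed product by a group through the left-hand side of the Baum--Connes conjecture. For a groupoid $G$ and a $G$-algebra $A$, this leads to the \emph{mixed Künneth formula}
\begin{equation}\label{eq:mixed}
0\to\Ktop_*(G;A)\otimes\K_*(B)\xrightarrow{\alpha_G}\Ktop_*(G;A\otimes B)\to\Tor(\Ktop_*(G;A),\K_*(B))\to0 .
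\end{equation}
Bönicke and Dell'Aiera proved the following, under the further assumption that $A$ is exact.

\begin{thm}[{\cite[Theorem~6.11 and Corollary~6.14]{BD}}]\label{thm:intro}
Let $G$ be a second countable ample groupoid and $A$ a separable $G$-algebra. Assume that $A_{|K}\rtimes K\in\mathcal N$ for every compact open subgroupoid $K\subseteq G$.
\begin{enumerate}
\item The map $\alpha_G$ is bijective whenever $\K_*(B)$ is free abelian, and there is a natural exact sequence \eqref{eq:mixed} for every $B$.
\item If the Baum--Connes assembly map for $G$ is bijective with coefficients in $A\otimes B$ for every separable $B$ with trivial action, then $A\rtimes_rG\in\mathcal N$.
\end{enumerate}
\end{thm}

Their proof passes through Going-Down functors and rests on \cite{Bon}, which builds on \cite{Tu12}. There the universal proper $G$-space is approximated by Rips complexes. These are made into $G$-simplicial complexes, subdivided barycentrically, and treated by induction over the skeleta. Dimension zero requires a second induction and a compression theorem for induced algebras. Mao \cite{Mao} has extended this strategy, and the mixed Künneth formula, to all étale groupoids. Bönicke and Proietti \cite{BP} obtain a Going-Down principle for étale groupoids in another way, from localisation of triangulated categories. We only consider ample groupoids here.

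In this paper we replace the simplicial and categorical machinery by one observation. Let $T$ be the space of non-zero functions $f\colon G^x\to[0,\infty)$ vanishing at infinity, where $G^x$ runs through the range fibres of $G$. Topological $\K$-theory can be computed on $T$. Such a function has only countably many values, so the open invariant sets
\[
U_a=\{f\in T: a<\norm f\text{ and $a$ is not a value of }f\},\qquad a>0,
\]
cover $T$. On a finite intersection $U_{a_1}\cap\dots\cap U_{a_n}$ the values of $f$ cannot cross the numbers $a_i$. Sliding each value to a fixed point of its interval retracts the intersection onto an étale $G$-space. For such a space, equivariant $\K$-homology is a direct sum of groups $\K_*(A_{|K}\rtimes K)$. Thus $(U_a)$ is a good cover, and the theorem follows by the usual Mayer--Vietoris induction.

Several ingredients are borrowed. For groups, $T$ is Abels' universal proper space \cite{Abe} (see also \cite[Section~4]{Lue}). Open covers defined by spectral gaps are familiar in index theory, for instance from \cite{CMM}, and the induction over a good cover is that of \cite[\S5]{BT}. Lemma~\ref{lem:diagonal} is a form of the induction--restriction adjunction of \cite[Theorem~6.2]{Bon} and \cite[Theorem~2.3]{BP}, which for groups goes back to \cite[Chapter~12]{GHT}. We need only an easy case and prove it directly. As far as we know, the good cover of $T$ and its use in place of Rips complexes are new.

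Section~\ref{sec:prelim} lists the general facts about $\KK$-theory that we quote. Section~\ref{sec:MV} contains the Mayer--Vietoris sequence, Section~\ref{sec:etale} the computation for étale spaces, and Section~\ref{sec:cone} the good cover. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:Kunneth}.

\section{Preliminaries on groupoids and $\KK$-theory}\label{sec:prelim}

Throughout, $G$ is a second countable, locally compact Hausdorff groupoid with a basis of compact open bisections. We write $X$ for its unit space, $r,d$ for the range and domain maps, and $G^x=r^{-1}(x)$. Until Remark~\ref{rem:nonsep}, all coefficient algebras are separable. We put $SB=C_0(\mathbb R)\otimes B$. For a $G$-algebra $D$ and a compact open set $O\subseteq X$, we write $D_O$ for the direct summand $1_OD$. For a compact open subgroupoid $K$, the $K$-algebra $D_{|K}$ is $D_{K^{(0)}}$ with the restricted action.

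An action of $G$ on $A$ is given by compatible isomorphisms $A_{d(R)}\to A_{r(R)}$, one for each compact open bisection $R$. These can be tensored with the identity of any $\mathrm C^*$-algebra $B$. So $A\otimes B$ is a $G$-algebra, whether or not $A$ is exact. Naturally in $B$,
\begin{equation}\label{eq:tensor}
(A\otimes B)\rtimes_rG\cong(A\rtimes_rG)\otimes B ,
\end{equation}
because both sides are the closure of the same algebra of operators on the Hilbert module $L^2(G,A)\otimes B$. Tensoring cycles with $A$ gives an additive functor $b\mapsto1_A\otimes b$ from $\KK$ to Le Gall's category $\KK^G$ \cite{LeG}.

Our $G$-spaces are second countable and Hausdorff, anchor maps are called $p$, and a \emph{$G$-map} is a continuous equivariant map. A \emph{proper} $G$-space is a locally compact one in which $\{g:gL\cap L\neq\emptyset\}$ is compact for each compact set $L$. A subset is \emph{$G$-compact} if it has the form $GL$ with $L$ compact. Recall that a proper $G$-space has a Hausdorff orbit space and that its $G$-compact subsets are closed. Moreover, a $G$-map from a $G$-compact proper $G$-space to a proper $G$-space is a proper map.

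Besides the basic properties of $\KK^G$, we use the following results.

\begin{enumerate}
\item[(A)] An extension of $G$-algebras with an equivariant, $C_0(X)$-linear, completely positive contractive section induces six-term exact sequences in both variables of $\KK^G$. They are natural in the extension and in the other variable. See \cite[Proposition~7.2]{Tu99} and \cite[Section~1.1]{BP}.
\item[(B)] (Green--Julg theorem.) If $H$ is a second countable proper étale groupoid with compact orbit space, then $\KK^H(C_0(H^{(0)}),D)\cong\K_0(D\rtimes_rH)$, naturally in the $H$-algebra $D$ \cite[Proposition~6.25]{Tu99}.
\item[(C)] There is a proper $G$-space $\EG$ to which every proper $G$-space admits a $G$-map, unique up to $G$-homotopy \cite[Proposition~6.15]{Tu99}.
\item[(D)] Let $F,F'$ be additive functors from $\KK$ to abelian groups. A transformation $F\to F'$ which is natural for $*$-homomorphisms is natural for all $\KK$-classes. This is the uniqueness part of the universal property of $\KK$ \cite[Theorem~3.7]{Hig}.
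\end{enumerate}

\section{$\K$-homology with $G$-compact supports}\label{sec:MV}

The space $T$ is in general not locally compact, so we allow slightly more than proper $G$-spaces.

\begin{defi}
A $G$-space $W$ is \emph{tame} if each of its $G$-compact subsets is a proper $G$-space. For a $G$-algebra $D$ we then put
\[
\RK_*(W;D)=\varinjlim_{Y}\KK^G_*(C_0(Y),D),
\]
where $Y$ runs through the $G$-compact subsets of $W$.
\end{defi}

Proper $G$-spaces are tame, and so are invariant subspaces of tame spaces. By definition, $\Ktop_*(G;D)=\RK_*(\EG;D)$. A $G$-map between tame spaces sends each $G$-compact subset properly onto a $G$-compact subset, and the same holds for homotopies. Hence $\RK_*(W;D)$ is functorial and $G$-homotopy invariant in $W$. Also $\RK_1(W;D)\cong\RK_0(W;SD)$.

\begin{lemma}\label{lem:MV}
For open invariant subsets $U,V$ of a tame space there is an exact sequence, natural in $D$,
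\[
\dots\to\RK_n(U\cap V;D)\to\RK_n(U;D)\oplus\RK_n(V;D)\to\RK_n(U\cup V;D)\to\RK_{n-1}(U\cap V;D)\to\cdots
\]
\end{lemma}

\begin{proof}
For a pair of $G$-compact subsets $Y_0\subseteq U$ and $Y_1\subseteq V$, form the $G$-compact proper $G$-space
\[
M=(Y_0\times\{0\})\cup((Y_0\cap Y_1)\times[0,1])\cup(Y_1\times\{1\})\subseteq(Y_0\cup Y_1)\times[0,1].
\]
The extension
\[
0\to C_0((Y_0\cap Y_1)\times(0,1))\to C_0(M)\to C_0(Y_0)\oplus C_0(Y_1)\to0
\]
has a section as in (A), which sends $(a_0,a_1)$ to $(y,t)\mapsto(1-t)a_0(y)+ta_1(y)$. Take the limit of the resulting exact sequences over all pairs $(Y_0,Y_1)$. This gives the desired sequence, with $\varinjlim\KK^G_n(C_0(M),D)$ in place of $\RK_n(U\cup V;D)$.

To identify these two groups, let $Y\subseteq U\cup V$ be any $G$-compact set containing $Y_0\cup Y_1$. It suffices to enlarge the pair so that $Y_0\cup Y_1=Y$ and the projection $M\to Y$ is a $G$-homotopy equivalence. Urysohn's lemma on the orbit space of $Y$ gives an invariant continuous function $\lambda\colon Y\to[-1,2]$ with $\lambda=-1$ on $Y\setminus V$ and $\lambda=2$ on $Y\setminus U$. Add $\{\lambda\le1\}$ to $Y_0$ and $\{\lambda\ge0\}$ to $Y_1$. Then
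\[
y\mapsto\bigl(y,\min(1,\max(0,\lambda(y)))\bigr)
\]
is an equivariant section of $M\to Y$. The fibres of this projection are convex subsets of $[0,1]$, so the section is a $G$-homotopy inverse.
\end{proof}

\section{\'Etale $G$-spaces}\label{sec:etale}

A $G$-space $Z$ is \emph{étale} if its anchor map $p$ is a local homeomorphism. It then has a basis of compact open sets on which $p$ is injective, and $G\ltimes Z$ is an ample groupoid.

\begin{lemma}\label{lem:diagonal}
If $Z$ is étale, then $\KK^G(C_0(Z),D)\cong\KK^{G\ltimes Z}(C_0(Z),p^*D)$, naturally in $D$.
\end{lemma}

\begin{proof}
Partition $Z$ into compact open sets $Z_i$ on which $p$ is injective. Call a cycle $(E,\phi,F)$ for the left-hand group \emph{diagonal} if $\phi$ is non-degenerate and commutes with $F$. Given an arbitrary cycle, put
\[
e_i=\phi(1_{Z_i}),\qquad E_i=e_iE,\qquad F_i=e_iFe_i,\qquad E'=\bigoplus_iE_i,\qquad F'=\bigoplus_iF_i .
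\]
Thus $E'$ is the $G$-invariant submodule $\overline{\phi(C_0(Z))E}=C_0(Z)\otimes_\phi E$. A function in $C(Z_i)$ acts on $E_i$ as multiplication by a function on $X$, so $F'$ commutes with $\phi$. The operator $F_i$ differs from $e_iF$ and from $Fe_i$ by compact operators. Hence $(E',\phi,F')$ is again an equivariant cycle, and $F'$ is an $F$-connection. So this diagonal cycle is a Kasparov product of $1_{C_0(Z)}$ with $(E,\phi,F)$, and it has the same class.

The construction leaves diagonal cycles unchanged and can be applied to homotopies. Therefore the left-hand group consists of diagonal cycles modulo diagonal homotopies. So does the right-hand group, by the same argument for $G\ltimes Z$ acting on its unit space. We claim that the two groups have the same diagonal cycles.

Since $p^*D=\bigoplus_iD_{p(Z_i)}$, a Hilbert $p^*D$-module $M$ is the same as a sequence of Hilbert $D_{p(Z_i)}$-modules $E_i$. So is a Hilbert $D$-module $E$ with a non-degenerate $C_0(X)$-linear representation $\phi$ of $C_0(Z)$. The fibres are related by $E_x=\bigoplus_{p(z)=x}M_z$. An operator on $M$, or an operator on $E$ commuting with $\phi$, is a bounded sequence $(F_i)$. In both cases the Fredholm conditions say that all $F_i^2-1$ and $F_i-F_i^*$ are compact.

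An action of $G$ on $E$ makes $\phi$ equivariant precisely when each $g$ carries $M_z$ onto $M_{gz}$, that is, when it comes from an action of $G\ltimes Z$ on $M$. Continuity of the action and invariance of the operator modulo compacts are local conditions on $G\ltimes Z$. They can be tested on the bisections $R\times_XL$, where $R\subseteq G$ is a compact open bisection and $L$ is a compact open set over $d(R)$ with $L\subseteq Z_i$ and $RL\subseteq Z_j$ for some $i,j$. There the conditions for $E$ and for $M$ concern the same map $\phi(1_L)E_i\to\phi(1_{RL})E_j$, and they coincide.

This proves the claim. The correspondence commutes with change of coefficients, so it preserves homotopies and is natural in $D$.
\end{proof}

\begin{prop}\label{prop:etale}
Let $Z$ be a proper étale $G$-space. There are countably many compact open subgroupoids $K_j\subseteq G$ such that, naturally in $D$,
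\[
\RK_0(Z;D)\cong\bigoplus_j\K_0(D_{|K_j}\rtimes K_j).
\]
\end{prop}

\begin{proof}
Cover $Z$ by compact open sets $L_1,L_2,\dots$ on which $p$ is injective. Each $GL_j$ is open and closed. After replacing $L_j$ by $L_j\setminus\bigcup_{i<j}GL_i$, the sets $GL_j$ partition $Z$. A $G$-compact subset meets only finitely many of them, so
\[
\RK_0(Z;D)=\bigoplus_j\KK^G(C_0(GL_j),D).
\]
Fix $j$ and put $L=L_j$ and $H=G\ltimes GL$. By Lemma~\ref{lem:diagonal} and (B), the $j$-th summand is $\K_0(p^*D\rtimes_rH)$. As $L$ meets every orbit of $H$, the projection $1_L$ cuts out a full corner of this crossed product, namely $(p^*D)_L\rtimes_rH_L^L$.

The groupoid $H^L_L$ is compact and open in $H$. The projection $H\to G$ is a local homeomorphism and is injective on $H_L^L$, because $p$ is injective on $L$. It therefore identifies $H^L_L$ with the compact open subgroupoid $K_j=\{g:gL\cap L\ne\emptyset\}$, and the corner with $D_{|K_j}\rtimes K_j$. The inclusion of a full corner is an isomorphism on $\K$-theory, and it is natural in $D$.
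\end{proof}

\section{The cone of positive functions}\label{sec:cone}

Left translation makes $C_0(G)$ a $G$-algebra with fibres $c_0(G^x)$. Let $\mathcal C=\coprod_xc_0(G^x)$ be the associated bundle \cite[Appendix~C]{Wil}, with projection $p$. Write $\varphi_x$ for the restriction of $\varphi\in C_c(G)$ to $G^x$. The sets
\[
N(\varphi,O,\varepsilon)=\{f\in\mathcal C:p(f)\in O,\ \norm{f-\varphi_{p(f)}}<\varepsilon\},
\]
with $\varphi\in C_c(G)$ locally constant, $O\subseteq X$ open and $\varepsilon>0$, form a basis of its second countable topology. The sections $x\mapsto\varphi_x$, the linear operations and the action $(gf)(h)=f(g^{-1}h)$ are continuous.

For $f\in c_0(G^x)$ let $\spec f=f(G^x)\cup\{0\}$, a countable compact set. It depends continuously on $f\in\mathcal C$ in the Hausdorff metric. Indeed, its distance to $\spec\varphi_x$ is at most $\norm{f-\varphi_x}$. And if $\varphi$ is locally constant, then so is $x\mapsto\spec\varphi_x$, since $r(\varphi^{-1}(v))$ is compact and open for each of the finitely many values $v\neq0$. In particular the norm is continuous, and hence $\mathcal C$ is Hausdorff. We put
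\[
T=\{f\in\mathcal C:f\ge0,\ f\neq0\}.
\]

\begin{prop}\label{prop:model}
The $G$-space $T$ is tame, and $\RK_*(T;D)\cong\Ktop_*(G;D)$, naturally in $D$.
\end{prop}

\begin{proof}
The open sets $N_\varphi=\{f\in T:\norm{f-\varphi_{p(f)}}<\norm f\}$, for $\varphi\in C_c(G)$, cover $T$. A function in $N_\varphi$ attains its maximum only at points of $\supp\varphi$. So for compact $L\subseteq T$ there is a compact set $C\subseteq G$ containing all maximum points of all $f\in L$. Translation carries maximum points to maximum points. Hence $gL\cap N_\varphi\neq\emptyset$ implies $g\in(\supp\varphi)C^{-1}$. Thus $GL\cap N_\varphi$ lies in the compact subset $(\supp\varphi)C^{-1}L$ of $GL$, and $GL$ is locally compact. In the same way, the closed set $\{g:gL\cap L\neq\emptyset\}$ lies in $CC^{-1}$. As this holds for all compact $L\subseteq T$, the space $T$ is tame.

Let $Y$ be a $G$-compact proper $G$-space. Choose $c\ge0$ in $C_c(Y)$ which does not vanish identically on any orbit, and put
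\[
u(y)(g)=c(g^{-1}y),\qquad g\in G^{p(y)}.
\]
By properness, for $y$ in a compact set the functions $u(y)$ are all supported in one finite disjoint union of compact open bisections $R_k$. For such $y$ we have $u(y)=\sum_kc(R_k^{-1}y)(1_{R_k})_{p(y)}$, where the coefficient is read as zero if $p(y)\notin r(R_k)$. The coefficients are continuous, so $u\colon Y\to T$ is a $G$-map. Any two $G$-maps $Y\to T$ are joined by the straight-line homotopy, because the fibres of $T$ are convex.

By this and (C), the $G$-compact subsets of $\EG$ map to $T$ and those of $T$ map to $\EG$, uniquely up to $G$-homotopy. These maps induce homomorphisms between $\RK_*(\EG;D)$ and $\RK_*(T;D)$ in both directions. Uniqueness up to homotopy shows that they are well defined and mutually inverse.
\end{proof}

For a finite non-empty set $\Sigma\subseteq(0,\infty)$, let
\[
U_\Sigma=\{f\in T:\Sigma\cap\spec f=\emptyset,\ \norm f>\max\Sigma\}.
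\]
These sets are open and invariant, and $U_\Sigma\cap U_{\Sigma'}=U_{\Sigma\cup\Sigma'}$. They cover $T$, because the countable set $\spec f$ cannot contain the interval $(0,\norm f)$. The next proposition is the key step.

\begin{prop}\label{prop:good}
Each $U_\Sigma$ deformation retracts equivariantly onto a proper étale $G$-space.
\end{prop}

\begin{proof}
Choose one point in each of the intervals that make up $[0,\infty)\setminus\Sigma$, taking $0$ in the first. Let $\theta$ collapse each interval to its chosen point, and put $Z=\{f\in U_\Sigma:\theta\circ f=f\}$. The path
\[
f_t=(1-t)f+t\,\theta\circ f
\]
moves each value of $f$ within its interval, so it stays in $U_\Sigma$. It is equivariant in $f$, ends in $Z$, and is constant for $f\in Z$.

To prove continuity, fix $f\in U_\Sigma$ and let $\delta>0$ be the distance from $\spec f$ to $\Sigma$. Surround the finitely many points $g$ with $f(g)\ge\delta$ by disjoint compact open bisections $R_g$, and put $\varphi=\sum_gf(g)1_{R_g}$. Then $N=N(\varphi,X,\delta)\cap U_\Sigma$ is a neighbourhood of $f$ in $U_\Sigma$. All values of $\varphi$ lie in $\spec f$, and so at distance at least $\delta$ from $\Sigma$. Therefore
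\begin{equation}\label{eq:local}
\theta\circ f'=(\theta\circ\varphi)_{p(f')}\qquad\text{for all }f'\in N .
\end{equation}
The right-hand side is continuous in $f'$, so the deformation is continuous.

If $f\in Z$, then $\theta\circ\varphi=\varphi$. By \eqref{eq:local}, the set $N\cap Z$ is then the image of the open set $\{x\in X:\norm{\varphi_x}>\max\Sigma\}$ under the continuous section $x\mapsto\varphi_x$. Hence $Z$ is étale. Being locally compact and tame, it is proper.
\end{proof}

\section{The mixed Künneth formula}\label{sec:Kunneth}

Let $F$ be an additive functor from $\KK$ to abelian groups, and put $F_*(B)=F(B)\oplus F(SB)$. The action of $\K_*(B)=\KK_*(\CC,B)$ defines a map
\[
\alpha_F\colon F_*(\CC)\otimes\K_*(B)\to F_*(B).
\]
For $F(B)=\K_0(C\otimes B)$ this is the map $\alpha$ in \eqref{eq:Kunneth}. For $F(B)=\Ktop_0(G;A\otimes B)$, a class $b$ acts by the Kasparov product with $1_A\otimes b$, and $\alpha_F$ is the map $\alpha_G$ of \cite{BD}.

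\begin{defi}
The functor $F$ has the \emph{Künneth property} if $\alpha_F$ is bijective whenever $\K_*(B)$ is free abelian.
\end{defi}

By (D), every transformation that is natural for $*$-homomorphisms commutes with the maps $\alpha_F$. The Künneth property therefore passes to naturally isomorphic functors, direct sums and inductive limits. By Bott periodicity it passes to $F(S\,\cdot\,)$. Tensoring with a free group is exact. So by the Five Lemma, the middle term of an exact sequence of five functors has the property if the other four do.

\begin{thm}\label{thm:main}
Let $G$ be a second countable ample groupoid and $A$ a separable $G$-algebra with $A_{|K}\rtimes K\in\mathcal N$ for all compact open subgroupoids $K$. Then $\alpha_G$ is bijective whenever $\K_*(B)$ is free abelian.
\end{thm}

\begin{proof}
For an open invariant set $U\subseteq T$, put $F_U(B)=\RK_0(U;A\otimes B)$. By Proposition~\ref{prop:model} we must show that $F_T$ has the Künneth property.

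Propositions~\ref{prop:good} and~\ref{prop:etale}, together with \eqref{eq:tensor} for the groupoids $K_j$, give a natural isomorphism
\[
F_{U_\Sigma}(B)\cong\bigoplus_j\K_0\bigl((A_{|K_j}\rtimes K_j)\otimes B\bigr).
\]
So each $F_{U_\Sigma}$ has the Künneth property by hypothesis.

Suppose that the property holds for all unions of $n$ sets of the form $U_\Sigma$. Let $U=U_{\Sigma_1}\cup\dots\cup U_{\Sigma_n}$ and $V=U_\Sigma$. Then $U\cap V=U_{\Sigma_1\cup\Sigma}\cup\dots\cup U_{\Sigma_n\cup\Sigma}$ is again a union of $n$ such sets. Lemma~\ref{lem:MV} gives the natural exact sequence
\[
F_{U\cap V}(B)\to F_U(B)\oplus F_V(B)\to F_{U\cup V}(B)\to F_{U\cap V}(SB)\to F_U(SB)\oplus F_V(SB),
\]
so $F_{U\cup V}$ has the property too. By induction it holds for all finite unions.

Every $G$-compact subset of $T$ lies in a finite union of sets $U_\Sigma$. Hence $F_T$ is the inductive limit of the corresponding functors, and it has the Künneth property.
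\end{proof}

The passage to the Tor sequence is formal. Suppose $F$ has the Künneth property and is half-exact on extensions with a completely positive contractive section. Then Schochet's geometric resolutions yield a natural exact sequence
\[
0\to F_*(\CC)\otimes\K_*(B)\xrightarrow{\alpha_F}F_*(B)\to\Tor(F_*(\CC),\K_*(B))\to0
\]
for all separable $B$ \cite[Theorem~3.3]{CEO}.

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main} there is a natural exact sequence \eqref{eq:mixed} for every separable $B$. If the assembly map for $G$ is bijective with coefficients in $A\otimes B$ for all separable $B$, then $A\rtimes_rG\in\mathcal N$.
\end{cor}

\begin{proof}
Tensoring an extension that has a completely positive contractive section with $A$ gives an extension as in (A). So $\Ktop_0(G;A\otimes\,\cdot\,)$ is half-exact on such extensions, and the first claim follows.

By \eqref{eq:tensor}, assembly is a natural transformation $\Ktop_0(G;A\otimes B)\to\K_0((A\rtimes_rG)\otimes B)$ of functors of $B$. If it is an isomorphism, the second functor inherits the Künneth property.
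\end{proof}

In particular, $C^*_r(G)\in\mathcal N$ if assembly is bijective for all coefficients $C_0(X,B)$. Indeed, for compact $K$ the algebra $C^*(K)$ is subhomogeneous and hence of type I.

\begin{rem}\label{rem:nonsep}
For non-separable $B$, each term of \eqref{eq:Kunneth} and \eqref{eq:mixed} is the inductive limit of the corresponding terms for the separable subalgebras of $B$. (For $\Ktop_*$ this is the usual convention.) By naturality the sequences remain exact, and $\alpha_G$ is bijective whenever $\K_*(B)$ is free. With this, Theorem~\ref{thm:intro} is proved in full.
\end{rem}

\begin{rem}
The same induction applies to the map $\varinjlim\RK_*(U;D_n)\to\RK_*(U;\varinjlim D_n)$ for an inductive sequence of $G$-algebras. This map is bijective for $U=U_\Sigma$, because $\K$-theory and crossed products by compact groupoids commute with inductive limits. It is therefore bijective for $U=T$. This recovers the continuity of topological $\K$-theory \cite[Theorem~5.2]{BD}, the other use of Going-Down functors in that paper.
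\end{rem}

\end{document}
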